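# Deleting rectangles: a short proof of the Liu–Voloshyn theorem on Belavin–Drinfeld bivectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Voloshyn proved that an aperiodic Belavin–Drinfeld Poisson bivector on $n\times m$ matrices is the maximal normalized deformation of its log-canonical part, and is equivariantly birational to that part. We give a short, self-contained proof of their full theorem. The bivector is a sum over rectangles in a grid whose sides are glued by the Belavin–Drinfeld data. Aperiodicity lets us delete the cells of this grid one at a time, each by the exponential of a triangular derivation.

## 1. Introduction

Fix $n,m\ge1$ and Belavin–Drinfeld (BD) quadruples for $\mathfrak{gl}_n$ and $\mathfrak{gl}_m$. They define a Poisson bivector $\pi$ on $M=\mathrm{Mat}_{n\times m}(\mathbb C)$ and a torus $\mathbb T$ acting on $M$. All terms are defined in Section 2.

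**Theorem** (Liu–Voloshyn [LV, Theorem 1.1]). *The log-canonical part of $\pi$ is*
$$\pi_0=(\pi_{\rm std})_0+(s_0^c)^L-(s_0^r)^R .$$
*It is $\mathbb T$-log-symplectic if and only if the pair of BD triples is aperiodic. In that case:*

1. *$(\pi_0,\mathbb T)$ has Property (W1), and $\pi$ is the maximal normalized admissible algebraic $\mathbb T$-invariant Poisson deformation of $\pi_0$.*
2. *There is a $\mathbb T$-equivariant Poisson birational map $(M,\pi_0)\dashrightarrow(M,\pi)$.*
3. *$(M,\pi)$ has an open $\mathbb T$-leaf.*

**Previous work.** The deformation theory in part 1 is due to Lu and Matviichuk [LM]. For square matrices, Gekhtman, Shapiro and Vainshtein introduced aperiodicity [GSV1]. They constructed a rational Poisson map from a bracket of the standard class to a BD bracket, and proved that it is birational in the aperiodic case [GSV2].

To my knowledge, the only proof of the theorem is the one in [LV]. Its hardest part is part 2, where the map is built in two stages.

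- The first stage, from $\pi_0$ to a bracket of the standard class, uses planar networks and the known brackets of minors.
- The second stage uses Gauss decompositions of rectangular matrices, and is inverted by a fixed-point iteration. Its Poisson property is reduced, through a factorization and a coisotropic reduction, to the square case [GSV2, Theorem 3.1]. That case rests on a long computation.

**What is new.** We replace both stages, including the input from [GSV2], by one elementary step that is repeated. For a suitable matrix entry $x_v$, the Hamiltonian vector field of $\log x_v$ has the form $E+D$, where $E$ is diagonal, $D$ is triangular and $[E,D]=D$. The automorphism $\exp D$ then deletes all terms of positive $E$-degree from the bracket. Its inverse is $\exp(-D)$, and its Poisson property follows by comparing degrees. The argument is the same for all $n$, $m$ and all aperiodic BD data. We also shorten the proof of maximality in part 1.

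The only fact assumed about $\pi$ is that it is Poisson, which is part of the setting of the theorem. No result of [LV], [LM] or [GSV2] is used without proof. We do not claim that our map equals the one in [LV].

**Credit for ideas.** The deletion step is a variant of Cauchon's deleting derivations [C], in the Poisson form of Goodearl and Launois [GL]. See also [LL], and [GLL] for the standard bracket on matrices. Those results concern iterated Poisson–Ore extensions. BD brackets need not have that form in the matrix entries, as the example in Section 4 shows.

The cell weights and the graph $Q$ of Section 3 come from [LV], as do Lemmas 2 and 3 and the idea of propagating along the grid in Lemma 6. We prove all of these statements here.

## 2. Definitions

Let $V=\{1,\dots,n\}\times\{1,\dots,m\}$, and call its elements *vertices*. For $u\in V$, let $x_u$ be the matrix entry and $\partial_u=\partial/\partial x_u$. We identify $\mathbb C^V$ with $\mathbb C^n\otimes\mathbb C^m$. We write $h_p=e_p-e_{p+1}$ and $\xi\wedge\eta=\xi\otimes\eta-\eta\otimes\xi$.

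**BD data** [BD]. A BD triple for $\mathfrak{gl}_N$ is a bijection $\gamma:\Gamma_1\to\Gamma_2$ between subsets of $\{1,\dots,N-1\}$ that has no periodic point and satisfies $|\gamma p-\gamma q|=1\iff|p-q|=1$. A BD quadruple consists of a triple and a skew-symmetric $N\times N$ matrix $S$ with
$$S(h_p-h_{\gamma p})=\tfrac12(h_p+h_{\gamma p})\qquad(p\in\Gamma_1).\tag{1}$$

Extend $\gamma$ to an endomorphism of the Lie algebra of strictly upper triangular matrices, sending $e_{p,p+1}$ to $e_{\gamma p,\gamma p+1}$ if $p\in\Gamma_1$ and to $0$ otherwise. Put $s_0=\sum_{i,k}S_{ki}\,e_{ii}\otimes e_{kk}$ and
$$r=\sum_{i<j}e_{ji}\otimes e_{ij}+\frac12\sum_i e_{ii}\otimes e_{ii}+s_0+\sum_{\nu\ge1}\sum_{i<j}e_{ji}\wedge\gamma^\nu(e_{ij}).\tag{2}$$

We have row data $(\gamma_r,S^r)$ for $N=n$ and column data $(\gamma_c,S^c)$ for $N=m$. The BD bivector is
$$\pi=(r^c)^L-(r^r)^R,\qquad\text{where}\quad e_{kl}^L=\sum_i x_{ik}\partial_{il},\quad e_{kl}^R=\sum_j x_{lj}\partial_{kj}.$$
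The first two sums in (2) give the standard bivector $\pi_{\rm std}$:
$$\{x_{ij},x_{kl}\}_{\rm std}=\tfrac12\big(\operatorname{sgn}(k-i)+\operatorname{sgn}(l-j)\big)x_{il}x_{kj}.\tag{3}$$

Define a partial map $\psi$ on $\mathbb Z/(n+m)$ by
$$\psi(p)=n+\gamma_c(p)\quad(p\in\Gamma_1^c),\qquad \psi(-p)=n-\gamma_r^{-1}(p)\quad(p\in\Gamma_2^r).$$
This is the map $\gamma\tau_n$ of [LV, §4.5]. The pair of triples is *aperiodic* if $\psi$ has no periodic point.

**Weights.** Give $x_u$ weight $e_u\in\mathbb Z^V$ and $\partial_u$ weight $-e_u$. The *log-canonical part* of a bivector is its component of weight $0$.

Let $\pi_0$ be defined by the formula in the theorem. Then $\{x_u,x_{u'}\}_{\pi_0}=\lambda_{uu'}x_ux_{u'}$, where
$$\lambda=A\otimes I+I\otimes A+S^r\otimes\mathbf 1\mathbf 1^{T}-\mathbf 1\mathbf 1^{T}\otimes S^c .\tag{4}$$
Here $A_{ik}=\frac12\operatorname{sgn}(k-i)$ and $\mathbf 1$ is the all-ones vector, each of the appropriate size.

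**The torus.** Let $Y^r\subset\mathbb C^n$ and $Y^c\subset\mathbb C^m$ be the spans of the vectors $h_p-h_{\gamma p}$ for the two triples. The BD torus $\mathbb T$ is connected. Its Lie algebra acts by the vector fields $\sum(y_i+z_j)x_{ij}\partial_{ij}$ with $y\perp Y^r$ and $z\perp Y^c$. Thus a tensor of weight $w$ is $\mathbb T$-invariant exactly when $w$ lies in
$$K=\{w\in\mathbb C^V:\ \text{the vector of row sums lies in }Y^r\text{ and that of column sums lies in }Y^c\}.$$
This space is denoted $\ker\boldsymbol\beta$ in [LV]. The bivector $\pi_0$ is *$\mathbb T$-log-symplectic* if $K\cap\ker\lambda=0$. A *$\mathbb T$-leaf* is a set $\mathbb T\cdot L$, where $L$ is a symplectic leaf.

**Deformations** [LM]. Polynomial polyvector fields have weights $w\in\mathbb Z_{\ge-1}^V$. Put $J_w=\{u:w_u=-1\}$ and $\xi_u=x_u\partial_u$. The fields of weight $w$ are the products of $x^w\bigwedge_{u\in J_w}\xi_u$ with elements of the exterior algebra on the remaining $\xi_u$. For such a field $Z$, the Leibniz rule gives
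$$[\pi_0,Z]=\pm\Big(\sum_u(\lambda w)_u\,\xi_u\Big)\wedge Z.\tag{5}$$
This differential is zero if $\lambda w$ is supported on $J_w$, and gives an exact Koszul complex otherwise. So the set of nonzero weights in the $\mathbb T$-invariant second Poisson cohomology of $\pi_0$ is
$$\mathcal S=\{0\ne w\in K\cap\mathbb Z_{\ge-1}^V:\ |J_w|\le2,\ \lambda w\text{ is supported on }J_w\}.$$

*Property (W1)* says that no sum of one or more elements of $\mathcal S$ is a vector $w\in\mathbb Z^V_{\ge-1}$ with $|J_w|\le1$.

Suppose that $\pi_0$ is $\mathbb T$-log-symplectic and has (W1). For $\theta\in\mathcal S$, write $J_\theta=\{a,d\}$ and $\lambda\theta=\kappa_\theta(e_a-e_d)$. The *maximal normalized admissible deformation* of $\pi_0$ [LV, §2.2] is the unique polynomial Poisson bivector of the form
$$\pi_0+\sum_{\theta\in\mathcal S}\kappa_\theta\,x^\theta\,\xi_a\wedge\xi_d+\big(\text{terms whose weights are sums of two or more elements of }\mathcal S\big).\tag{6}$$
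We will prove both existence and uniqueness in our case.

## 3. The bivector as a sum over rectangles

A *horizontal segment* is a set $\{i\}\times\{j,\dots,j'\}\subset V$ with $j<j'$. Its first vertex is $(i,j)$ and its last is $(i,j')$. Its *successor* is defined as follows.

- If $i<n$, the successor is $\{i+1\}\times\{j,\dots,j'\}$.
- If $i=n$ and $\{j,\dots,j'-1\}\subset\Gamma_1^c$, then $\gamma_c$ maps this interval onto an interval $\{l',\dots,l-1\}$. The successor is $\{1\}\times\{l',\dots,l\}$, and we say that the step *wraps*.
- Otherwise there is no successor.

Vertical segments move to the right in the same way, and wrap from column $m$ to column $1$ by $\gamma_r^{-1}$. Since $\gamma_c$ and $\gamma_r$ have no periodic points, **a segment never returns to itself**.

Transposition exchanges the two kinds of segments if we exchange $(\gamma_c,S^c)$ with $(\gamma_r^{-1},-S^r)$. This exchange also respects (1) and (4).

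A *rectangle* is a sequence $\rho=(\sigma_0,\dots,\sigma_t)$ of segments, with $t\ge1$, in which each is the successor of the previous one. A rectangle that never wraps is an ordinary rectangle in $V$. It has a horizontal and a vertical description, and we count it once.

A rectangle has corners $a$ (NW), $b$ (NE), $c$ (SW) and $d$ (SE). For horizontal segments, $\sigma_0$ runs from $a$ to $b$, and $\sigma_t$ from $c$ to $d$. For vertical segments, $\sigma_0$ runs from $a$ to $c$, and $\sigma_t$ from $b$ to $d$. Put
$$\theta^\rho=e_b+e_c-e_a-e_d .$$

A *cell* is a rectangle with $t=1$ whose segments have two vertices. There are three types.

| type | $a$ | $b$ | $c$ | $d$ | $\theta$ |
|---|---|---|---|---|---|
| I: $p<n,\ q<m$ | $(p,q)$ | $(p,q+1)$ | $(p+1,q)$ | $(p+1,q+1)$ | $-h_p\otimes h_q$ |
| II: $q=\gamma_c(p)$ | $(n,p)$ | $(n,p+1)$ | $(1,q)$ | $(1,q+1)$ | $e_1\otimes h_q-e_n\otimes h_p$ |
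| III: $q=\gamma_r^{-1}(p)$ | $(p,m)$ | $(q,1)$ | $(p+1,m)$ | $(q+1,1)$ | $h_q\otimes e_1-h_p\otimes e_m$ |

By the table, each vertex is the NW corner of at most one cell, and likewise for the other three corners. Regard each cell as an arrow with *tail* $a$ and *head* $d$. The resulting graph $Q$ on $V$ is a disjoint union of directed paths and directed cycles. Loops count as cycles.

A step $\sigma_{s-1}\to\sigma_s$ *sweeps* one cell for each pair of adjacent vertices of $\sigma_{s-1}$. Whether or not the step reverses orientation, the following holds:

> $(*)$ The tails of the swept cells are the vertices of $\sigma_{s-1}$ other than the last. Their heads are the vertices of $\sigma_s$ other than the first.

The weights of the swept cells telescope. Counting cells with multiplicity,
$$\theta^\rho=\sum_{\varepsilon\text{ swept by }\rho}\theta^\varepsilon.\tag{7}$$

**Lemma 1.** *We have*
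$$\pi=\pi_0+\sum_\rho\pm\,x_bx_c\,\partial_a\wedge\partial_d,\tag{8}$$
*where the sum is over all rectangles, and the sign is $+$ for cells.*

*Proof.* By (3), $\pi_{\rm std}-(\pi_{\rm std})_0$ is the sum over ordinary rectangles, with signs $+$.

Now take a nonzero term of the last sum in (2), with $\gamma_c^\nu(e_{jj'})=\pm e_{l'l}$. The sign is $+$ if $j'=j+1$. The term contributes
$$\pm\, e_{j'j}^L\wedge e_{l'l}^L=\pm\sum_{i,k}x_{ij'}x_{kl'}\,\partial_{ij}\wedge\partial_{kl}.$$
The $(i,k)$ summand belongs to the rectangle that starts at $\{i\}\times\{j,\dots,j'\}$, wraps $\nu$ times, and stops in row $k$.

Similarly, a term with $\gamma_r^\nu(e_{k'k})=\pm e_{ii'}$ contributes
$$\pm\, e_{ii'}^R\wedge e_{kk'}^R=\pm\sum_{j,l}x_{i'j}x_{k'l}\,\partial_{ij}\wedge\partial_{kl}.$$
These summands belong to the rectangles of vertical segments that wrap $\nu$ times. ∎

**Lemma 2.**

*(a) The weights $\theta^\varepsilon$ of the cells form a basis of $K$.*

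*(b) For a cell $\varepsilon:a\to d$, we have $\lambda\theta^\varepsilon=e_a-e_d$.*

*(c) Every nonzero $w\in K\cap\mathbb Z_{\ge-1}^V$ has $|J_w|\ge2$.*

*Proof.* (a) Consider the map $K\to Y^r\oplus Y^c$ given by row and column sums. The weights of type I form a basis of its kernel. Those of types II and III map to $(0,h_q-h_p)$ and $(h_q-h_p,0)$. These images form a basis of $Y^r\oplus Y^c$, because $\gamma_c$ and $\gamma_r$ have no periodic points.

(b) Put $g_p=\frac12(e_p+e_{p+1})$. Then
$$Ah_p=-g_p,\qquad \mathbf 1^Th_p=0,\qquad Ae_1=\tfrac12(e_1-\mathbf 1),\qquad Ae_n=\tfrac12(\mathbf 1-e_n),$$
where the last two identities are in $\mathbb C^n$. For type I, (4) gives
$$\lambda\theta=g_p\otimes h_q+h_p\otimes g_q=e_p\otimes e_q-e_{p+1}\otimes e_{q+1}.$$
For type II, (4) and (1) give
$$\begin{aligned}\lambda\theta&=\tfrac12(e_1-\mathbf 1)\otimes h_q+\tfrac12(e_n-\mathbf 1)\otimes h_p-e_1\otimes g_q+e_n\otimes g_p+\tfrac12\mathbf 1\otimes(h_p+h_q)\\&=e_n\otimes e_p-e_1\otimes e_{q+1}.\end{aligned}$$
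Type III follows by transposition.

(c) Every cell weight satisfies $\sum_uw_u=0$ and $\sum_uw_u\,u=(0,0)$. By (a), so does every $w\in K$. If $w\ne0$ and $|J_w|\le1$, the first equation forces $w=e_u-e_{u'}$ with $u\ne u'$. This violates the second equation. ∎

**Lemma 3.** *The pair of triples is aperiodic if and only if $Q$ has no cycle.*

*Proof.* Label the diagonal through $(i,j)$ by $n+j-i$ modulo $n+m$. Distinct diagonals get distinct labels. The arrows of type I make each diagonal a directed path. By the table, the remaining arrows join the end of diagonal $k$ to the start of diagonal $\psi(k)$, one for each $k$ in the domain of $\psi$. ∎

**Proof of the first two assertions of the theorem.** The term of $\rho$ in (8) has weight $\theta^\rho$. By (7) and Lemma 2(a), this weight is a nonzero element of $K$. Hence $\pi$ is $\mathbb T$-invariant and its log-canonical part is $\pi_0$.

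By Lemma 2(a,b), the restriction $\lambda|_K$ is the incidence matrix of $Q$. It is injective exactly when $Q$ has no cycle. By Lemma 3, this is aperiodicity. ∎

From now on the pair is aperiodic, so $Q$ is a disjoint union of directed paths.

## 4. The birational map

For a set $F$ of cells, write $\rho\subset F$ if every cell swept by $\rho$ lies in $F$. Keeping the signs of (8), put
$$\pi_F=\pi_0+\sum_{\rho\subset F}\pm\,x_bx_c\,\partial_a\wedge\partial_d ,$$
and let $\{\,,\}_F$ be the corresponding bracket. Thus $\pi_\varnothing=\pi_0$, and $\pi_F=\pi$ when $F$ contains all cells.

Let $\varepsilon\in F$ be a cell whose tail $v$ is not the head of any cell of $F$. With the same signs, define a derivation of $B=\mathbb C[M][x_v^{-1}]$ by
$$D=x_v^{-1}\sum_{\rho\subset F,\ a=v}\pm\,x_bx_c\,\partial_d .\tag{9}$$

**Lemma 4.** *No rectangle $\rho\subset F$ has $d=v$. Those with $a=v$ sweep $\varepsilon$ exactly once. The derivation $D$ is locally nilpotent.*

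*Proof.* Let $\rho=(\sigma_0,\dots,\sigma_t)\subset F$. By $(*)$ and the choice of $v$, a segment $\sigma_s$ with $s\ge1$ can contain $v$ only as its first vertex. In particular $d\ne v$.

Suppose that $a=v$. A segment $\sigma_s$ with first vertex $v$ would equal $\sigma_0$, and segments never return. Hence
$$v\notin\sigma_1\cup\dots\cup\sigma_t.\tag{10}$$
Since $\varepsilon$ is the only cell with tail $v$, statement $(*)$ shows that it is swept exactly once.

Write $v=(i,j)$. The *hook* of $v$ consists of the vertices $(i,l)$ with $l>j$ and $(k,j)$ with $k>i$. Order $V\setminus\{v\}$ by listing the hook first and the other vertices afterwards. Within each of the two groups, order by increasing sum of coordinates, breaking ties arbitrarily.

We claim that $b$ and $c$ precede $d$ in every term of (9). By transposition we may assume that the segments are horizontal. Then
$$b=(i,j+\ell),\qquad c=(k,l-\ell),\qquad d=(k,l)$$
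for some $k$, $l$ and $\ell\ge1$. By (10), $c\ne v$. There are three cases.

- *$d$ is not in the hook.* Then $b$ precedes $d$ because it is in the hook, and $c$ precedes $d$ because it has a smaller coordinate sum.
- *$k=i$ and $l>j$.* By (10), $\sigma_t$ lies strictly to the right of $v$, so $l-\ell>j$. Thus $b$ and $c$ both lie in row $i$, strictly between $v$ and $d$.
- *$l=j$ and $k>i$.* The last $k-i$ steps of $\rho$ move straight down from row $i$. So $v$ is the last vertex of $\sigma_{t-(k-i)}$. This is impossible, since $v$ occurs only as the first vertex of $\sigma_0$.

This proves the claim. Hence $Dx_v=0$, and each other $Dx_u$ is a polynomial over $\mathbb C[x_v^{\pm1}]$ in the variables preceding $x_u$. Such a triangular derivation is locally nilpotent, by induction along the order and the Leibniz rule. ∎

**Lemma 5 (deleting a cell).** *Suppose that $\pi_F$ is Poisson. Then $\phi=\exp D$ is a $\mathbb T$-equivariant automorphism of $B$, and*
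$$\phi\{f,g\}_F=\{\phi f,\phi g\}_{F\setminus\{\varepsilon\}}\qquad(f,g\in B).$$
*In particular, $\pi_{F\setminus\{\varepsilon\}}$ is Poisson.*

*Proof.* By Lemma 4, $\phi$ is an automorphism with inverse $\exp(-D)$. It is equivariant because the terms of $D$ have weights $\theta^\rho\in K$.

Grade $B$ by $\deg x^w=(\lambda w)_v\in\mathbb C$. The derivation $E=x_v^{-1}\{x_v,\cdot\}_{\pi_0}$ multiplies each homogeneous element by its degree.

By Lemma 2(b) and the choice of $v$, we have $(\lambda\theta^\varepsilon)_v=1$, while $(\lambda\theta^{\varepsilon'})_v=0$ for every other $\varepsilon'\in F$. By (7), the term of $\rho$ in $\pi_F$ therefore raises degree by the number of times $\rho$ sweeps $\varepsilon$. Consequently
$$\pi_F=\pi_{F\setminus\{\varepsilon\}}+(\text{terms that raise degree by positive integers}).\tag{11}$$

By Lemma 4, $D$ raises degree by exactly $1$, and
$$x_v^{-1}\{x_v,\cdot\}_F=E+D.$$
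This is the Hamiltonian vector field of $\log x_v$, so it is a derivation of the bracket $\{\,,\}_F$. From $[E,D^k]=kD^k$ we get $E\phi=\phi(E+D)$. Hence $E$ is a derivation of the transported bracket
$$\{f,g\}'=\phi\{\phi^{-1}f,\phi^{-1}g\}_F .$$

Let $f$ and $g$ be homogeneous. It follows that $\{f,g\}'$ is homogeneous of degree $\deg f+\deg g$. On the other hand, expand $\phi^{\pm1}=1\pm D+\cdots$ and use (11). The component of $\{f,g\}'$ in that degree is $\{f,g\}_{F\setminus\{\varepsilon\}}$. So these two brackets are equal. ∎

**Proof of part 2.** List the cells as $\varepsilon_1,\dots,\varepsilon_N$, going through each path of $Q$ from its start to its end. The tail of $\varepsilon_k$ is not the head of any cell of $F_k=\{\varepsilon_k,\dots,\varepsilon_N\}$. Let $D_k$ be the derivation (9) for $F_k$ and $\varepsilon_k$.

Apply Lemma 5 repeatedly, starting from $\pi_{F_1}=\pi$ and ending at $\pi_\varnothing=\pi_0$. The composition
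$$\Phi=\exp D_N\circ\dots\circ\exp D_1$$
is a $\mathbb T$-equivariant automorphism of the field $\mathbb C(M)$, and $\Phi\{f,g\}_\pi=\{\Phi f,\Phi g\}_{\pi_0}$. It is the pullback of the required birational map $(M,\pi_0)\dashrightarrow(M,\pi)$. ∎

The construction also shows that the map is defined over $\mathbb Q$, does not depend on $S^r$ or $S^c$, and has Jacobian determinant $1$.

**Example.** Take $n=2$, $m=3$, the empty row triple, and $\gamma_c:2\mapsto1$. Then $Q$ consists of the path $11\to22\to12\to23$ and two isolated vertices, and
$$\begin{aligned}\pi-\pi_0={}&x_{12}x_{21}\,\partial_{11}\wedge\partial_{22}+x_{13}x_{21}\,\partial_{11}\wedge\partial_{23}+x_{13}x_{22}\,\partial_{12}\wedge\partial_{23}\\&+(x_{11}x_{23}-x_{13}x_{21})\,\partial_{22}\wedge\partial_{12}.\end{aligned}$$
Every entry occurs in the bracket of two other entries. So no ordering of the entries makes this an iterated Poisson–Ore extension. The three derivations are
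$$D_1=\frac{x_{21}}{x_{11}}(x_{12}\partial_{22}+x_{13}\partial_{23}),\qquad D_2=\frac{x_{11}x_{23}}{x_{22}}\,\partial_{12},\qquad D_3=\frac{x_{13}x_{22}}{x_{12}}\,\partial_{23}.$$

## 5. The open leaf

**Proof of part 3.** Let $\eta_1,\dots,\eta_k$ be the $\pi$-Hamiltonian vector fields of the entries, together with vector fields generating the action of $\mathbb T$. The $\mathbb T$-leaves are the orbits of their local flows. Let $W$ be the Zariski open set on which the $\eta_j$ span the tangent space.

Consider first the corresponding vector fields for $\pi_0$, at a matrix with nonzero entries. A covector $\sum w_u\,dx_u/x_u$ annihilates them exactly when $w\in K\cap\ker\lambda=0$. So they span the tangent space there. By part 2, $W$ is nonempty.

Each $[\eta_i,\eta_j]$ is a combination of $\eta_1,\dots,\eta_k$ with polynomial coefficients. Thus the pullbacks of the $\eta_j$ under the flow of $\eta_i$ satisfy a linear differential equation, and their span at a given point does not change. Hence $W$ is a union of $\mathbb T$-leaves.

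For a symplectic leaf $L\subset W$, the action map $\mathbb T\times L\to M$ is a submersion, so $\mathbb T\cdot L$ is open. Since $W$ is connected, it is a single $\mathbb T$-leaf. ∎

## 6. The maximal deformation

**Lemma 6.** *$\mathcal S$ is the set of cell weights.*

*Proof.* For a cell $\varepsilon$, the table shows that $b,c\notin\{a,d\}$. Also $a\ne d$, because $Q$ has no loop. So $\theta^\varepsilon$ has entry $-1$ at $a$ and $d$, and is nonnegative elsewhere. By Lemma 2(a,b), $\theta^\varepsilon\in\mathcal S$.

Conversely, let $w\in\mathcal S$. By Lemma 2(c), $J_w$ has two elements. Expand $w$ in the cell weights. By Lemma 2(b), at each vertex outside $J_w$ the incoming and outgoing arrows have equal coefficients, a missing arrow counting as $0$. Since $Q$ is a union of paths,
$$w=\kappa z,\qquad z=\sum_{\varepsilon\in P}\theta^\varepsilon,$$
where $\kappa\ne0$ and $P$ is a directed path from $a$ to $d$, with $J_w=\{a,d\}$. If $P$ is a single arrow, then $w_a=-1$ gives $\kappa=1$, and we are done.

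Suppose that $P$ is longer. Let $\theta$ be the weight of its first arrow $a\to a'$. Since $\lambda$ is skew-symmetric,
$$0=w\cdot\lambda\theta+\theta\cdot\lambda w=(w_a-w_{a'})+\kappa(\theta_a-\theta_d).$$
Both differences are negative, because $a'\neq d$. So $\kappa<0$. Therefore $z$ is positive at $a$ and $d$, and nonpositive elsewhere. This has two consequences.

- *Every corner of a cell of $P$ lies on $P$.* Indeed, a corner off $P$ would receive only positive contributions to $z$.
- *Every vertex of $P$ occurs in two opposite corner positions of cells of $P$.* An interior vertex is both an NW and an SE corner. An endpoint receives a contribution $-1$ and has positive total, so it is both an NE and an SW corner.

By the table, two cells that have $u$ in opposite corner positions have among their corners every horizontal and vertical neighbour of $u$ in $V$. So the vertex set of $P$ is closed under taking neighbours, and equals $V$.

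Thus $P$ has $nm-1$ arrows. But $Q$ has only
$$(n-1)(m-1)+|\Gamma_1^r|+|\Gamma_1^c|<nm-1$$
arrows. The inequality is strict because $nm>1$, and a map without periodic points cannot permute a nonempty finite set. This is a contradiction. ∎

**Proof of part 1.** By Lemmas 6 and 2(a), a sum of one or more elements of $\mathcal S$ is a nonzero element of $K$. Lemma 2(c) then gives (W1).

By Lemma 2(b), the term of a cell weight in (6) is $x_bx_c\,\partial_a\wedge\partial_d$. This is the term of that cell in (8). By (7), the weight of any other rectangle is a sum of at least two cell weights. So $\pi$ has the form (6).

For uniqueness, suppose that $\pi'\ne\pi$ is another Poisson bivector of the form (6). Choose a nonzero weight component $Z$ of $\pi-\pi'$ whose weight $w$ is a sum of as few cell weights as possible. This number is well defined by Lemma 2(a), and is at least two.

The component of weight $w$ in $[\pi+\pi',\pi-\pi']=0$ gives $[\pi_0,Z]=0$. By Lemma 2(c), $J_w$ has two elements $a,d$, so $Z$ is a multiple of $x^w\xi_a\wedge\xi_d$. By (5), $\lambda w$ is supported on $J_w$, that is, $w\in\mathcal S$. Lemma 6 now says that $w$ is a single cell weight, a contradiction. ∎

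This completes the proof of the theorem.
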